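# Sharp hypotheses and sharp regularity in the Paley–Wiener inverse spectral problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Makarov and Poltoratski showed that a Paley–Wiener sampling measure is the spectral measure of a Hamiltonian with $\det H=1$ a.e., and recovered $H$ by inverting truncated Toeplitz operators. We improve both the hypothesis and the conclusion, each time to a sharp form. First, the upper sampling inequality can be replaced by a divergence condition on the Poisson integral of $\mu$. For example, $\mu([-R,R])=O(R\log^2R)$ suffices, and the exponent 2 is optimal. Second, sampling constants $c_1<c_2$ force $H$ to lie locally in weak $L^{p_*}$, where $p_*=\pi/\big(2\arcsin\frac{c_2-c_1}{c_2+c_1}\big)$, but not in $L^{p_*}$.

## 1. Introduction

Consider a canonical system
$$\Omega\dot X=zHX,\qquad \Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad t\ge0,$$
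where $H=(h_{ij})\ge0$ is real, locally integrable and nonzero a.e. Throughout, $\mu\neq0$ is a positive measure on $\mathbb R$ with $\int(1+x^2)^{-1}d\mu<\infty$. By de Branges' theorem there is a Hamiltonian $H$, unique up to reparametrization, with Weyl function
$$m(z)=\frac1\pi\int\Big(\frac1{x-z}-\frac x{1+x^2}\Big)d\mu(x).$$
We call it the Hamiltonian of $\mu$. Adding a real constant to $m$ changes $H$ by a constant congruence that preserves $h_{11}$ and $\det H$. Put
$$\tau(t)=\int_0^t\sqrt{\det H},\qquad p_y(x)=\frac{y}{\pi(x^2+y^2)},\qquad P\mu(y)=\int p_y\,d\mu .$$
An interval is *indivisible* if $H/\operatorname{tr}H$ is a.e. equal to a constant rank-one matrix on it. The Paley–Wiener space $PW_a$ consists of the entire functions of exponential type at most $a$ that lie in $L^2(\mathbb R)$. The measure $\mu$ is *sampling* for $PW_a$ if, for some $0<c_1<c_2$,
$$c_1\int|f|^2dx\le\int|f|^2d\mu\le c_2\int|f|^2dx,\qquad f\in PW_a.\tag{S}$$

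### Known results

Makarov and Poltoratski [MP, Theorems 3.4, 4.3, 4.6] treat measures satisfying (S) for every $a$. They show that $\det H>0$ a.e., so that time can be normalized by $\det H=1$, and they recover $H$ from truncated Toeplitz operators. A related algorithm is due to Bessonov and Romanov [BR]. The survey [MPZ] covers later work on periodic approximations and on homogeneous and quasi-homogeneous measures.

The strongest regularity results I know are Bessonov's. For even $\mu$ satisfying (S), he proved that $H=\operatorname{diag}(h,1/h)$ with $h$ in the Muckenhoupt class $A_2[0,a]$ [B1]. For $d\mu=w\,dx$ with $w^{\pm1}\in L^\infty$, he obtained det-normalization and $h_{11},h_{22}\in A_2$, using boundedness of the entropy of $\mu$ on the imaginary axis [B2]. These results give $H\in L^p_{\rm loc}$ for some $p>1$.

Belov and Borichev [BB] study when $\tau$ is strictly increasing, which is weaker than $\det H>0$ a.e. They prove this for positive $C^1$ Szegő weights with $(\widetilde{\log w})'\in L^\infty$.

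### New results

For $0<a\le\infty$ we keep only the lower half of (S):

**(L$_a$)** For each $b<a$ there is $c_b>0$ such that $\int|f|^2d\mu\ge c_b\int|f|^2dx$ for all $f\in PW_b$.

**Theorem A.** *Let $N\ge1$ be an integer.*

*(i) Suppose that $\mu$ satisfies (L$_a$) and*
$$\int_1^\infty\frac{dy}{y\,P\mu(y)^{1/(2N)}}=\infty.\tag{1}$$
*Then $\tau(\infty)\ge a$. Up to a null set, $\{t:\tau(t)<a,\ \det H(t)=0\}$ is a union of at most $N-1$ indivisible intervals.*

*(ii) Let $\omega:[1,\infty)\to[1,\infty)$ be continuous and slowly varying, with $\int_1^\infty\omega(y)^{-1/(2N)}dy/y<\infty$. Then there is a measure $\mu\ge dx$, with $P\mu(y)\le C\omega(y)$ for $y\geq1$, such that $\tau$ takes each of the values $\pi,2\pi,\dots,N\pi$ on a nondegenerate interval. Thus the conclusion of (i) fails for $a=\infty$.*

Condition (1) holds if $\mu([-R,R])=O(R\log^{2N}R)$. Sampling measures have $P\mu(y)=O(1)$. The case $N=1$ extends the solution formulas of [MP] to unbounded Toeplitz operators.

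**Corollary 1.** *Assume (L$_a$) and (1) with $N=1$. Then $H$ can be normalized by $\det H=1$ on $[0,a)$. For $0<t<a$, let $L_{\mu,t}$ be the self-adjoint operator in $PW_t$ defined by the form $\int|f|^2d\mu$ on $PW_t\cap L^2(\mu)$. It has a bounded inverse. With $k_t=L_{\mu,t}^{-1}\frac{\sin tx}{\pi x}$,*
$$\int_0^th_{11}=\pi k_t(0),\qquad\int_0^th_{12}=\int\Big[\frac{k_t(x)-k_t(0)}x+\frac{xk_t(0)}{1+x^2}\Big]d\mu,\qquad h_{22}=\frac{1+h_{12}^2}{h_{11}}.$$

There is also a version with no sampling hypothesis.

**Theorem A′.** *Let $d\mu=w\,dx+d\mu_s$, where $\mu_s$ is singular, $\int p_1\log w\,dx>-\infty$ and $\mu(\mathbb R)=\infty$. Put $\mathcal K(y)=\log P\mu(y)-\int p_y\log w\,dx$. If*
$$\int_1^\infty e^{-\mathcal K(y)/(2N)}\,\frac{dy}y=\infty,$$
*then the conclusion of Theorem A(i) holds with $a=\infty$.*

The examples for Theorem A(ii) have $w=1$, so this condition is sharp in the same sense.

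The second main theorem gives the exact integrability of $H$ in the original class.

**Theorem B.** *Let*
$$\kappa=\frac{c_2-c_1}{c_2+c_1},\qquad p_*=\frac{\pi}{2\arcsin\kappa}.$$

*(i) Suppose that $\mu$ satisfies (S), and normalize $H$ by $\det H=1$ on $[0,a)$. For each $b<a$ there is $C=C(a,b,c_1,c_2)$ such that*
$$\int_I\operatorname{tr}H\le C|I|^{1-1/p_*},\qquad\big|\{t\in[0,b]:\operatorname{tr}H(t)>\lambda\}\big|\le C\lambda^{-p_*}\tag{2}$$
*for all intervals $I\subset[0,b]$ and all $\lambda>0$. In particular, $H\in L^p[0,b]$ for every $p<p_*$.*

*(ii) For all $a,c_1,c_2$ there is a smooth even weight $w$, with $w^{\pm1}\in L^\infty$, such that $w\,dx$ satisfies (S) and $H\notin L^{p_*}[0,2a/3]$.*

The endpoint $b=a$ is not addressed. The number $1-1/p_*=\frac4\pi\arctan\sqrt{c_1/c_2}$ is also the Piccinini–Spagnolo Hölder exponent for planar isotropic elliptic equations [PS], although we do not use that theory.

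## 2. Standard facts

We use the following facts from Krein–de Branges theory [dB, Rem, Rom]. Until det-normalization is justified, we take $\operatorname{tr}H=1$. Let $X,Y$ be the solutions with initial values $e_1=(1,0)^T$ and $e_2=(0,1)^T$. A point is *regular* if it is not interior to an indivisible interval.

**(F1)** For $\operatorname{Im}z>0$, the Weyl solution $\psi_z=Y+m(z)X$ satisfies $\int_0^\infty\psi_z^*H\psi_z=\operatorname{Im}m(z)/\operatorname{Im}z$.

**(F2)** Let $\mathcal L\subset L^2(H)$ consist of the functions that are constant on indivisible intervals. The Weyl transform
$$\mathcal W\Phi(z)=\pi^{-1/2}\int X(t,z)^TH(t)\Phi(t)\,dt$$
is unitary from $\mathcal L$ onto $L^2(\mu)$, and $\mathcal W\psi_z=\pi^{-1/2}(x-z)^{-1}$. If $\det H>0$ a.e., it carries the self-adjoint operator of the system to multiplication by $x$. The domain of that operator consists of locally absolutely continuous functions.

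**(F3)** For regular $t>0$, the space $\mathcal B_t=\mathcal W(1_{[0,t]}\mathcal L)$ consists of entire functions of Cartwright class, and their maximal type is $\tau(t)$. It is nonzero because $m$ has no linear term.

**(F4)** Every de Branges space that is closed under difference quotients and isometrically contained in $L^2(\mu)$ equals $\mathcal B_t$ for some regular $t$.

Assume (L$_a$), and for $0<b<a$ let $\mathcal P_b=PW_b\cap L^2(\mu)$, with the norm of $L^2(\mu)$. This space is complete by (L$_a$) and Fatou's lemma. It satisfies de Branges' axioms, is closed under difference quotients, and contains $\sin(bz)/z$. By (F3) and (F4), there is a regular point $t_b$ with
$$\mathcal P_b=\mathcal B_{t_b},\qquad\tau(t_b)=b.\tag{3}$$

## 3. Local entropy and the set where $\det H=0$

The quantity $\mathcal E_y$ below is a local version of the Bessonov–Denisov entropy [BD]. The idea of using entropy at all the points $iy$ comes from [B2].

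Fix $T$ with $0<\tau(T)<\tau(\infty)$. For $y>0$ write $\psi=\psi_{iy}=(\psi_1,\psi_2)^T$. By the equation and (F1),
$$n_y(t):=\operatorname{Im}(\psi_1\overline{\psi_2})(t)=y\int_t^\infty\psi^*H\psi,\qquad n_y(0)=P\mu(y).$$
This is positive on $[0,T]$, since $H$ is invertible on a set of positive measure beyond $T$. The matrix
$$G_y=\operatorname{Re}(\psi\psi^*)/n_y$$
(with the real part taken entrywise) is positive definite, with determinant 1. For an interval $I\subset[0,T]$, put $\tau(I)=\int_I\sqrt{\det H}$ and
$$\ell_y(I)=y\int_I\operatorname{tr}(G_yH),\qquad\mathcal E_y(I)=\ell_y(I)-2y\tau(I).$$
Since $\operatorname{tr}(G_yH)\ge2\sqrt{\det H}$, $\mathcal E_y$ is a positive measure. These definitions do not depend on the parametrization. From $\dot n_y=-y\operatorname{tr}(G_yH)\,n_y$ we get
$$\mathcal E_y([0,T])=\log P\mu(y)-\log n_y(T)-2y\tau(T).\tag{4}$$

**Lemma 1.** *If $r,t$ lie in a compact interval $I\subset[0,T]$, then*
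$$G_y(r)\le e^{\ell_y(I)}G_y(t),\qquad y\int_I\operatorname{tr}\big(G_y(r)H(s)\big)\,ds\le e^{\ell_y(I)}.$$

*Proof.* The matrix $Q=\psi\psi^*=n_y(G_y+i\Omega)$ satisfies $\dot Q=-iy(\Omega HQ+QH\Omega)$. Taking real parts gives
$$\dot G_y=y\operatorname{tr}(G_yH)\,G_y-2y\,\Omega^TH\Omega .$$
Since $G_y^{-1}=\Omega^TG_y\Omega$, we have
$$0\le\Omega^TH\Omega\le\operatorname{tr}(G_y^{-1}\Omega^TH\Omega)\,G_y=\operatorname{tr}(G_yH)\,G_y.$$
With $\ell(t)=\ell_y([0,t])$, it follows that $-\dot\ell\,G_y\le\dot G_y\le\dot\ell\,G_y$. Hence $G_y(r)\le e^{|\ell(s)-\ell(r)|}G_y(s)$, which proves the first claim. It also gives
$$y\operatorname{tr}(G_y(r)H(s))\le e^{|\ell(s)-\ell(r)|}\dot\ell(s).$$
Integrate on each side of $r$, and use $(e^A-1)+(e^B-1)\le e^{A+B}$ for $A,B\geq0$. ∎

Put $\varrho=\operatorname{tr}H/\sqrt{\det H}$. This function is defined $d\tau$-a.e. and belongs to $L^1([0,T],d\tau)$.

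**Lemma 2.** *Let $J\subset[0,T]$ be a compact interval with $\tau(J)>0$, and let $M_J(y)=\max_J\|G_y\|$. For each $y\ge1/\tau(J)$ there is an interval $I\subset J$ with $\tau(I)=1/y$ and*
$$y\,M_J(y)\int_I\varrho^{-1}d\tau\le e^{\mathcal E_y(J)+2}.\tag{5}$$
*Consequently,*
$$\int^\infty M_J(y)\,e^{-\mathcal E_y(J)}\,\frac{dy}{y^2}<\infty.\tag{6}$$

*Proof.* Choose $I$ to contain a point $r$ where the maximum is attained. The least eigenvalue of $H$ is at least $\det H/\operatorname{tr}H$, so
$$\operatorname{tr}(G_y(r)H)\ge M_J(y)\det H/\operatorname{tr}H.$$
Lemma 1 now gives (5).

Let $\varrho^*$ be the decreasing rearrangement of $\varrho|_J$ with respect to $d\tau$. We have $\varrho\le\varrho^*(\frac1{2y})$ on a subset of $I$ of $\tau$-measure at least $\frac1{2y}$. Thus (5) yields
$$M_J(y)e^{-\mathcal E_y(J)}\le2e^2\varrho^*\big(\tfrac1{2y}\big).$$
Since $\varrho^*$ is integrable, (6) follows. ∎

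**Proposition 1.** *Suppose that*
$$\int_1^\infty\exp\Big(-\frac{\mathcal E_y([0,T])}{2N}\Big)\frac{dy}y=\infty.\tag{7}$$
*Then the following hold in $[0,T]$.*

1. *Every interval on which $\tau$ is constant is indivisible.*
2. *Outside these intervals, $\det H>0$ a.e.*
3. *At most $N-1$ maximal intervals of constancy have $0<\tau<\tau(T)$.*

*Proof.* 1. If $\tau(I)=0$, Lemma 1 gives
$$2y\Big(\det\int_IH\Big)^{1/2}\le e^{\mathcal E_y([0,T])}.$$
By (7), this forces $\det\int_IH=0$. So $I$ is indivisible.

2\. Let $Z$ be the part of $\{\det H=0\}\cap[0,T]$ outside the intervals of constancy, and suppose $|Z|>0$. Choose $4N$ non-overlapping compact intervals $J\subset[0,T]$ with $|Z\cap J|>0$. Each has $\tau(J)>0$. Integrating $1=\operatorname{tr}H\le\|G_y\|\operatorname{tr}(G_yH)$ over $Z\cap J$ gives
$$y|Z\cap J|\le M_J(y)\,\mathcal E_y(J)\le M_J(y)\,e^{\mathcal E_y(J)}.$$
By (6), $\int^\infty e^{-2\mathcal E_y(J)}dy/y<\infty$ for each $J$. For every $y$, one of these intervals has $2\mathcal E_y(J)\le\mathcal E_y([0,T])/(2N)$. This contradicts (7).

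3\. Suppose $H=vv^T$ on $[\alpha,\beta]$, with $v$ a constant unit vector. Then $v^T\psi$ is constant there, so $n_y(\alpha)\ge y(\beta-\alpha)|v^T\psi(\alpha)|^2$. This says that $v^TG_y(\alpha)v\le1/(y(\beta-\alpha))$. Since $\det G_y=1$,
$$\|G_y(\alpha)\|\ge y(\beta-\alpha).$$
By (6), $\int^\infty e^{-\mathcal E_y(J)}dy/y<\infty$ whenever $\alpha\in J$ and $\tau(J)>0$.

Suppose there are $N$ maximal intervals of constancy with $0<\tau<\tau(T)$, with left endpoints $\alpha_1,\dots,\alpha_N$. We can then choose $2N$ non-overlapping compact intervals $J$ with $\tau(J)>0$, one ending and one starting at each $\alpha_j$. For every $y$, one of them has $\mathcal E_y(J)\le\mathcal E_y([0,T])/(2N)$. This again contradicts (7). ∎

## 4. Proofs of Theorem A(i), Theorem A′ and Corollary 1

For regular $T$, (F2) shows that $\pi n_y(T)/y$ is the squared distance from $(x-iy)^{-1}$ to $\mathcal B_T$ in $L^2(\mu)$. Equivalently,
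$$n_y(T)=\min\Big\{\int|F|^2p_y\,d\mu:\ F=1-(z-iy)f,\ f\in\mathcal B_T\Big\}.\tag{8}$$
Each such $F$ is of Cartwright class, has type at most $\tau(T)$, and satisfies $F(iy)=1$. Hence
$$\int p_y\log|F|^2\,dx\ge-2y\tau(T).\tag{9}$$

**Proof of Theorem A(i).** By (3), $\tau(\infty)\ge a$. Fix $b<b'<a$, take $T=t_b$, and let $F$ be as in (8). Choose $\varphi\in PW_{b'-b}$ that is a Schwartz function on $\mathbb R$, with $\|\varphi\|_2=1$.

By (3), $F\varphi(\cdot-s)\in PW_{b'}$ for every real $s$. Apply (L$_a$) to this function and integrate against $p_y(s)\,ds$:
$$\int|F|^2\,(p_y*|\varphi|^2)\,d\mu\ge c_{b'}\int|F|^2\,(p_y*|\varphi|^2)\,dx.$$
For $y\ge1$, the ratio $p_y(x-s)/p_y(x)$ and its reciprocal are at most $2(1+s^2)$. So $p_y*|\varphi|^2\asymp p_y$, uniformly in $y\geq1$. Now (8), (9) and Jensen's inequality give the first of the following bounds, and (4) gives the second:
$$n_y(t_b)\ge c\,e^{-2by},\qquad\mathcal E_y([0,t_b])\le\log P\mu(y)+C\qquad(y\ge1).\tag{10}$$
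The constants depend only on $b,b',c_{b'}$. Thus (1) implies (7), and Proposition 1 applies.

It remains to exclude an initial interval $\{\tau=0\}=[0,t_0]$ with $t_0>0$. In that case $t_0$ is regular, and $\mathcal B_{t_0}\subset\mathcal P_b$ consists of $L^2(\mathbb R)$ functions of type zero. So $\mathcal B_{t_0}=\{0\}$, contrary to (F3). Letting $b\uparrow a$ finishes the proof. ∎

**Proof of Theorem A′.** By (8), (9) and Jensen's inequality,
$$\log n_y(T)\ge\int p_y\log w\,dx-2y\tau(T)$$
for every regular $T$. The union of the spaces $\mathcal B_T$ is dense in $L^2(\mu)$, so the infimum of $n_1(T)$ over regular $T$ is zero. Hence $\tau(\infty)=\infty$.

By (4), $\mathcal E_y([0,T])\le\mathcal K(y)$, so Proposition 1 applies for arbitrarily large $T$. An initial interval $\{\tau=0\}=[0,t_0]$ would be indivisible. Then $\mathcal B_{t_0}\ne\{0\}$ would consist of constants, contradicting $\mu(\mathbb R)=\infty$. ∎

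**Proof of Corollary 1.** By Theorem A(i) we may use $\tau$ as the time variable on $\{\tau<a\}$. Then $\mathcal B_t=\mathcal P_t$ by (3).

The form $\int|f|^2d\mu$ on $\mathcal P_t$ is closed and bounded below by $c_t>0$. It is densely defined, since $\mathcal P_t$ contains the Schwartz elements of $PW_t$. So $L_{\mu,t}^{-1}$ is bounded, and $\int f\overline{k_t}\,d\mu=f(0)$ for $f\in\mathcal P_t$.

Thus $k_t$ is the reproducing kernel of $\mathcal B_t$ at $0$, which is $\pi^{-1/2}\mathcal W(1_{[0,t]}e_1)$. By (F2),
$$\pi k_t(z)=\int_0^te_1^THX(s,z)\,ds,\qquad\int\frac{k_t(x)}{x-z}\,d\mu=\int_0^te_1^TH\psi_z\,ds.$$
The first identity at $z=0$ gives $h_{11}$. Subtracting $m(z)$ times the first identity from the second gives
$$\int_0^te_1^THY(s,z)\,ds=\int\Big[\frac{k_t(x)-k_t(z)}{x-z}+\frac{xk_t(z)}{1+x^2}\Big]d\mu .$$
Letting $z\to0$, by dominated convergence, gives $h_{12}$. The formula for $h_{22}$ is $\det H=1$. ∎

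## 5. Proof of Theorem A(ii)

We use an interpolation formula to detect intervals of constancy. A similar device appears in [BB].

By the smoothing theorem for slowly varying functions [BGT, Theorem 1.3.3], there is $L\asymp\omega^{1/(2N)}$ of the form $L(x)=e^{\phi(\log x)}$, with $\phi$ smooth and $\phi',\phi''\to0$ at infinity. Write $\langle z\rangle=1+|z|$ and $L_z=L(\langle z\rangle)$. Then $L$ is bounded below, and
$$\sum_{n\in\mathbb Z}\frac1{\langle n\rangle L_n}<\infty.\tag{11}$$

**Lemma 3.** *Let $|\gamma|<1$ and $d\in\mathbb R$. There is an entire function $S$ whose zeros are real and simple and form a set $\Lambda=\{\pm\lambda_n\}_{n\geq1}$ with $\lambda_n=n-\frac{1+\gamma}2+o(1)$, such that*
$$|S(z)|\asymp\langle z\rangle^\gamma L_z^d\,e^{\pi|\operatorname{Im}z|}\min(1,\operatorname{dist}(z,\Lambda)).$$

*Proof.* Let $\nu_n=n-\frac{1+\gamma}2$. The function
$$S_0(z)=\prod_{n\ge1}\Big(1-\frac{z^2}{\nu_n^2}\Big)=\frac{\Gamma(\nu_1)^2}{\Gamma(\nu_1+z)\Gamma(\nu_1-z)}$$
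satisfies the estimate with $d=0$, by the reflection and Stirling formulas.

Put $\varepsilon_n=\frac d2\phi'(\log n)$ for large $n$ and $\varepsilon_n=0$ otherwise, so that $|\varepsilon_n|\le1/8$ for all $n$. Let $\lambda_n=\nu_n-\varepsilon_n$ and $S(z)=\prod(1-z^2/\lambda_n^2)$. Suppose that $\operatorname{Re}z\ge0$, that $r=|z|$ is large, and that $|z-\nu_n|\ge1/4$ for all $n$. Then
$$\log\Big|\frac{S(z)}{S_0(z)}\Big|=\operatorname{Re}\sum_n\varepsilon_n\Big(\frac2{\nu_n}-\frac1{\nu_n-z}-\frac1{\nu_n+z}\Big)+O(1).$$
We split the sum into three ranges.

- The terms with $n>2r$ are $O(r^2/n^3)$ and contribute $O(1)$.
- For $r/2\le n\le2r$ we have $\varepsilon_n=\frac d2\phi'(\log r)+O(|n-r|/r)$. Over this range $\sum(\nu_n-z)^{-1}=O(1)$, by comparison with an integral. These terms also contribute $O(1)$.
- The terms with $n<r/2$ contribute $2\sum_{n<r/2}\varepsilon_n/n+O(1)=d\,\phi(\log r)+O(1)$.

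This proves the estimate outside the discs $|z\mp\nu_n|<1/4$, since $S$ is even. Inside them, apply the maximum principle to $S(z)/(z\mp\lambda_n)$ and its reciprocal. ∎

Let $S_1$ be given by Lemma 3 with $\gamma=-\frac12$ and $d=\frac12-N$. For $2\le j\le N$, let $S_j(z)=S(z-\theta_j)$, where $S$ corresponds to $\gamma=0$, $d=1$. Choose distinct $\theta_j\in(0,\frac14)$ so that the zero sets $\Lambda_j$ of $S_1,\dots,S_N$ are disjoint. Only countably many values are excluded at each step.

Modulo 1, the points of $\Lambda_1$ tend to $\pm\frac14$, and those of $\Lambda_j$ tend to $\frac12+\theta_j$. So $\bigcup\Lambda_j$ is uniformly separated. Define
$$\mu=dx+\sum_{j=1}^N\sum_{\lambda\in\Lambda_j}L_\lambda^{2(N-j+1)}\delta_\lambda .$$
Then $\mu([x,x+1])\le C\omega(\langle x\rangle)$. Slow variation gives $\omega(x)/\omega(y)\le C\max(x/y,y/x)^{1/2}$ for $x,y\geq1$. Hence $P\mu(y)\le C\omega(y)$ for $y\geq1$.

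Fix $j$, and let $F_j=S_1\cdots S_j$ and $Z_j=\Lambda_1\cup\dots\cup\Lambda_j$. Then
$$|F_j(z)|^2\asymp\langle z\rangle^{-1}L_z^{-2(N-j)-1}e^{2j\pi|\operatorname{Im}z|}\min(1,\operatorname{dist}(z,Z_j))^2.$$
The atoms of $\mu$ outside $Z_j$ have mass $O(L_\lambda^{2(N-j)})$, so (11) shows that $F_j\in\mathcal P_{j\pi}$. The atoms on $Z_j$ have mass at least $cL_\lambda^{2(N-j+1)}$, so
$$\sum_{\lambda\in Z_j}\frac1{\mu(\{\lambda\})\,|F_j'(\lambda)|^2\langle\lambda\rangle^2}\le C\sum_{\lambda\in Z_j}\frac1{\langle\lambda\rangle L_\lambda}<\infty.$$
By Cauchy–Schwarz,
$$\mathcal A(g)=\frac{g(i)}{F_j(i)}+\sum_{\lambda\in Z_j}\frac{g(\lambda)}{F_j'(\lambda)(\lambda-i)}$$
is a bounded functional on $\mathcal P_{j\pi}$. Clearly $\mathcal A(F_j)=1$.

Now let $g\in\mathcal P_b$ with $b<j\pi$. On circles $|z|=R$ of large integer radius,
$$|g/F_j|\le CR^{3/4}e^{-(j\pi-b)|\operatorname{Im}z|}.$$
Therefore $\oint\frac{g(z)\,dz}{F_j(z)(z-i)}=O(R^{-1/4})$, and the residue theorem gives $\mathcal A(g)=0$.

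So $\bigcup_{b<j\pi}\mathcal P_b$ is not dense in $\mathcal P_{j\pi}$. By (3), this means that $\lim_{b\uparrow j\pi}t_b<t_{j\pi}$. Between these two points $\tau=j\pi$. ∎

## 6. Proof of Theorem B(i)

Put $q=1-1/p_*\in(0,1)$, so that $\kappa=\cos(\pi q/2)$. Write
$$\check u(x)=\frac1{\sqrt{2\pi}}\int u(\xi)e^{ix\xi}d\xi,\qquad\Delta_hu=u(\cdot-h)-u,\qquad\bar h=\min(h,1).$$
Unmarked norms of functions are $L^2(\mathbb R)$ norms.

The following inequality is the source of the sharp exponent. It refines the Helson–Szegő angle argument [HS] by keeping a remainder term.

**Lemma 4.** *For each $R\ge1$ there is a positive measure $j_R$ on $(0,\infty)$, of total mass $R^q$ and with $j_R([h,\infty))\le2h^{-q}$, that has the following property. If $u,v\in L^2(\mathbb R)$ are supported in complementary half-lines, then*
$$\int\Big(\|\Delta_h(v-u)\|^2-\kappa^2\|\Delta_hu\|^2\Big)dj_R(h)\ge c_q\,R^q\int_{|x|\ge R}|\check u|^2dx,$$
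*where $c_q>0$ depends only on $q$.*

*Proof.* The function $(\zeta^{-q}+R^{-q})^{-1}$ is a composition of the Bernstein functions $s/(1+sR^{-q})$ and $\zeta^q$, so it is a Bernstein function. It vanishes at $0$ and tends to $R^q$ at infinity. By the Lévy–Khintchine representation [SSV, Chapter 3],
$$(\zeta^{-q}+R^{-q})^{-1}=\int(1-e^{-h\zeta})\,dj_R(h),\qquad\operatorname{Re}\zeta\ge0,$$
with $j_R\ge0$ of total mass $R^q$. Taking $\zeta=1/h$ gives the tail bound.

Let $\Psi(x)$ be the value at $\zeta=-ix$, and put $\rho=\operatorname{Re}\Psi$ and $\vartheta=\arg\Psi$. From $1/\Psi=(-ix)^{-q}+R^{-q}$ we see that $|\vartheta|\le\pi q/2$ for all $x\neq0$. For $|x|\ge R$ we have $|\vartheta|\le\pi q/4$ and $\rho\ge R^q/4$. By Plancherel's theorem,
$$\int\|\Delta_hu\|^2dj_R=2\int\rho\,|\check u|^2dx .$$

By reflection, we may assume that $v$ is supported to the right of $u$. Then $\int(1-e^{ihx})\check v\,\overline{\check u}\,dx=0$ for $h>0$, so $\int\Psi\,\check v\,\overline{\check u}\,dx=0$. Completing the square gives
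$$\begin{aligned}\int\rho|\check v-\check u|^2&=\int\rho\,(|\check v|^2+|\check u|^2)-2\operatorname{Re}\int(\rho-\kappa^2\Psi)\,\check v\,\overline{\check u}\\&\ge\int\rho\,\big(1-|1-\kappa^2\Psi/\rho|^2\big)|\check u|^2.\end{aligned}$$
Finally,
$$1-|1-\kappa^2\Psi/\rho|^2=\kappa^2+\kappa^4\Big(\tan^2\frac{\pi q}2-\tan^2\vartheta\Big).$$
The last bracket is nonnegative, and it is bounded below by a positive constant for $|x|\ge R$. ∎

In the rest of this section, constants depend only on $a,b,c_1,c_2$. Testing (S) on translates of $\sin(ax)/x$ gives $\mu([x,x+1])\le C$. Hence $P\mu(y)\le C$ for $y\ge1$. By Theorem A(i) we may normalize $\det H=1$ on $[0,a)$, and then $\mathcal B_t=PW_t$ as sets. By (10),
$$\mathcal E_y([0,b])\le K\qquad(y\ge1)\tag{12}$$
for a constant $K$.

**Proposition 2.** *For $0<t\le b$, let $\check u$ be the orthogonal projection of $(x-i)^{-1}$ onto $PW_t$ in $L^2(\mu)$. Then*
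$$\int_{t-h<|\xi|<t}|u|^2d\xi\le Ch^q,\qquad0<h\le t.$$

*Proof.* **Step 1: the equation.** Let $\mu_0=2\mu/(c_1+c_2)$. Define an operator $B$ on $L^2(-a,a)$ and an element $\gamma\in L^2(-a,a)$ by
$$\langle(I+B)\phi_1,\phi_2\rangle=\int\check\phi_1\overline{\check\phi_2}\,d\mu_0,\qquad\langle\gamma,\phi\rangle=\int\frac{\overline{\check\phi(x)}}{x-i}\,d\mu_0 .$$
By (S), $B$ is self-adjoint, $\|B\|\le\kappa$ and $\|\gamma\|\le C$. We extend all functions by zero. The function $u$ is supported in $[-t,t]$, and
$$u+Bu=\gamma\quad\text{on }(-t,t).$$

**Step 2: differences.** Let $b'=(a+b)/2$ and $0<h\le(a-b)/2$. Translation by $h$ corresponds to multiplication by $e^{ihx}$. Testing against functions supported in $(-b',b')$, we find that $\Delta_hBu=B\Delta_hu$ on $(-b',b')$ and that
$$\|\Delta_h\gamma\|_{L^2(-b',b')}^2\le C\int\frac{|e^{ihx}-1|^2}{1+x^2}\,d\mu\le Ch.$$
Fix a Lipschitz function $\chi$ with $0\le\chi\le1$, equal to 1 on $[-b,b]$ and supported in $(-b',b')$. By the product rule for differences, and trivially for larger $h$,
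$$\|\Delta_h(\chi Bu)\|\le\kappa\|\Delta_hu\|+C\bar h\|u\|,\qquad\|\Delta_h(\chi\gamma)\|\le C\bar h^{1/2}\qquad(h>0).$$

Fix $\sigma\in(q/2,1/2)$. The function $\chi\gamma$ has bounded norm in the Sobolev space $W^{\sigma,2}\subset L^{2/(1-2\sigma)}$. Hence $\|\chi\gamma\|_{L^2(E)}\le C|E|^\sigma$ for every measurable set $E$. It follows that $g=1_{(-t,t)}\gamma$ satisfies
$$\|g\|\le Ct^\sigma,\qquad\|\Delta_hg\|\le C\bar h^\sigma.$$
The equation gives $\|u\|\le\|g\|/(1-\kappa)$. So the function $v=u+\chi Bu-g$ vanishes on $(-t,t)$ and satisfies
$$\|u\|+\|v\|\le Ct^\sigma,\qquad\|\Delta_h(v-u)\|\le\kappa\|\Delta_hu\|+C\bar h^\sigma.\tag{13}$$

**Step 3: separating the two endpoints.** Choose $\mathbf e:\mathbb R\to\mathbb R^2$ with $|\mathbf e|=1$ and Lipschitz constant at most $1/t$, equal to $(1,0)$ on $[t,\infty)$ and to $(0,1)$ on $(-\infty,-t]$. Put $\mathbf u=u\mathbf e$ and $\mathbf v=v\mathbf e$. Corresponding components of $\mathbf u$ and $\mathbf v$ are supported in complementary half-lines.

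For any $\phi\in L^2$,
$$\big|\,\|\Delta_h(\phi\mathbf e)\|-\|\Delta_h\phi\|\,\big|\le2\min(h/t,1)\|\phi\|.$$
Since $\min(h/t,1)\,t^\sigma\le C\bar h^\sigma$, the bounds (13) also hold for $\mathbf u,\mathbf v$. Square the second bound and apply Lemma 4 to each component. For $R\ge1$ this gives
$$D(R):=R^q\int_{|x|\ge R}|\check{\mathbf u}|^2dx\le C\int\big(\bar h^\sigma\|\Delta_h\mathbf u\|+\bar h^{2\sigma}\big)\,dj_R(h).\tag{14}$$

**Step 4: absorption.** Define $D(r)$ by the same formula for all $r>0$, and let $\Theta(R)=1+\sup_{0<r\le R}D(r)$. This is finite. With $h_R=\max(h,1/R)$,
$$\|\Delta_h\mathbf u\|^2\le4\int\min(h_R^2x^2,1)|\check{\mathbf u}|^2dx=8h_R^2\int_0^{1/h_R}r^{1-q}D(r)\,dr\le8\,\Theta(R)\,h_R^q.\tag{15}$$
We also have
$$\int\big(\bar h^\sigma h_R^{q/2}+\bar h^{2\sigma}\big)\,dj_R\le C$$
uniformly in $R\geq1$. On $(0,1/R]$ this follows from the total mass of $j_R$. On $[1/R,\infty)$ it follows by summing the tail bound over dyadic intervals. Both estimates use $\sigma>q/2$.

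So (14) gives $D(R)\le C\,\Theta(R)^{1/2}$ for $R\ge1$. Since $\Theta$ is nondecreasing and $D(r)\le C$ for $r\le1$, we get $\Theta(R)\le C+C\,\Theta(R)^{1/2}$. Hence $\Theta\le C$.

Letting $R\to\infty$ in (15) gives $\|\Delta_h\mathbf u\|^2\le Ch^q$. Since $\mathbf u$ vanishes outside $[-t,t]$, integrating $|\Delta_h\mathbf u|^2$ over $[-t,-t+h]\cup[t,t+h]$ proves the proposition. ∎

**Proof of (2).** By (F2), $\check u=\sqrt\pi\,\mathcal W(1_{[0,t]}\psi_i)$, where $\psi_i$ is the Weyl solution at $z=i$. Therefore
$$\pi\int_{t-h}^t\psi_i^*H\psi_i=\operatorname{dist}_{L^2(\mu)}^2(\check u,PW_{t-h})\le c_2\int_{t-h<|\xi|<t}|u|^2\le Ch^q.$$
By Lemma 1 and (12), on $[0,b]$ we have
$$\operatorname{Re}(\psi_i\psi_i^*)=n_1G_1\ge e^{-2(K+2b)}n_1(0)G_1(0).$$
Since $m(i)=iP\mu(1)$, we have $n_1(0)G_1(0)=\operatorname{diag}(P\mu(1)^2,1)$. Also $P\mu(1)\ge n_1(b)\ge c$ by (10). Thus $\psi_i^*H\psi_i\ge c\operatorname{tr}H$, which proves the first inequality in (2).

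For the second, let $y\ge\max(1,1/b)$ and apply (5) with $J=[0,b]$. Here $\varrho=\operatorname{tr}H$ and $|I|=1/y$. By Cauchy–Schwarz and the first inequality,
$$\int_I\varrho^{-1}\ge|I|^2\Big/\int_I\varrho\ \ge\ c\,y^{q-2}.$$
So $\|G_y\|\le C_1y^{1-q}=C_1y^{1/p_*}$ on $[0,b]$. Since $\operatorname{tr}H\le\|G_y\|\operatorname{tr}(G_yH)$, we obtain, within $[0,b]$,
$$\big|\{\operatorname{tr}H>3C_1y^{1/p_*}\}\big|\le\big|\{\operatorname{tr}(G_yH)>3\}\big|\le\int_0^b\big(\operatorname{tr}(G_yH)-2\big)\le\frac Ky .$$
This is the second inequality for large $\lambda$. For the remaining $\lambda$ it is trivial. ∎

## 7. Proof of Theorem B(ii)

Multiplying $\mu$ by a constant changes $H$ by a constant diagonal congruence. Replacing $H(t)$ by $H(\lambda t)$ replaces $m(z)$ by $m(z/\lambda)$. So we may assume that $c_1=1-\kappa$, $c_2=1+\kappa$ and $a=3/2$. By the *spectrum* of $\check\phi$ we mean the support of $\phi$.

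**The weight.** Let $\varphi\ge0$ be an even Schwartz function with integral 1 and spectrum in $[-\frac12,\frac12]$. Put
$$s=\varphi*\operatorname{sign},\qquad\beta(x)=i\kappa\,s(x)e^{2ix},\qquad w=\operatorname{Re}\frac{1+\beta}{1-\beta}=1+2\operatorname{Re}\sum_{j\ge1}\beta^j .$$
Then $|\beta|\le\kappa$ and $\beta(-x)=\overline{\beta(x)}$. Hence $w$ is smooth and even, and $w^{\pm1}\in L^\infty$. The spectrum of $\beta^j$ lies in $[3j/2,5j/2]$.

Write $f\in PW_{3/2}$ as $f_++f_-$, with spectra in $[0,\frac32]$ and $[-\frac32,0]$. Comparing spectra gives
$$\int|f|^2w\,dx=\|f\|^2+2\operatorname{Re}\langle\beta f_-,f_+\rangle .$$
The last term has modulus at most $2\kappa\|f_-\|\|f_+\|\le\kappa\|f\|^2$. So $d\mu=w\,dx$ satisfies (S). By Theorem A(i), $H$ can be det-normalized on the whole half-line.

**A singular function with a regular image.** Let $\theta=1/(2p_*)\in(0,\frac12)$, so that $\kappa=\sin\pi\theta$. Put
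$$u(\xi)=c\,(1-\xi^2)^{-\theta}1_{(-1,1)}(\xi),\qquad f=\check u\in PW_1,\qquad U(x)=(1+ix)^{\theta-1}.$$
The function $f$ is a multiple of $|x|^{\theta-1/2}J_{1/2-\theta}(|x|)$. By the standard Bessel asymptotics, for a suitable $c>0$,
$$f=2\operatorname{Re}(e^{ix}U)+O(\langle x\rangle^{\theta-2}).$$

Let $\mathcal R$ be the space of functions $\check\phi\in L^2$ with $\phi|_{(-1,1)}\in W^{1,2}(-1,1)$. It is closed under complex conjugation, and it contains:

- every measurable function that is $O(\langle x\rangle^{\theta-2})$, since $\theta<\frac12$;
- every $L^2$ function with spectrum outside $(-1,1)$;
- the function $e^{3ix}sU$. Indeed, $\langle x\rangle(sU)'\in L^2$, so the Fourier transform of $sU$ is locally in $W^{1,2}$ away from $0$.

We claim that $fw\in\mathcal R$. For $j\ge2$, the spectrum of $\beta^jf$ lies in $[2,\infty)$. So, modulo $\mathcal R$,
$$fw\equiv2\operatorname{Re}\big[e^{ix}U\,(1+\beta+\bar\beta)\big]=2\operatorname{Re}\big[e^{ix}(U+i\kappa s\bar U)+i\kappa e^{3ix}sU\big].$$
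As $x\to\pm\infty$, we have $U/\bar U=-\cos\pi\theta\mp i\sin\pi\theta+O(1/|x|)$, and $s\mp1$ decays rapidly. Since $\kappa=\sin\pi\theta$,
$$U+i\kappa s\bar U=-\cos(\pi\theta)\,\bar U+O(\langle x\rangle^{\theta-2}).$$
The function $\bar U=(1-ix)^{\theta-1}$ is in the Hardy space $H^2$ of the upper half-plane. So $e^{ix}\bar U$ has spectrum in $[1,\infty)$, and the claim follows.

**Conclusion.** A function in $W^{1,2}(-1,1)$ extends to one in $W^{1,2}(\mathbb R)$. Hence there is $F_0$ with $\langle x\rangle F_0\in L^2$ and $fw-F_0\perp PW_1$ in $L^2(\mathbb R)$. This says that $f$ is the projection of $F_0/w$ onto $\mathcal B_1$ in $L^2(\mu)$.

Since $xF_0/w\in L^2(\mu)$, (F2) shows that $\Phi=\mathcal W^{-1}(F_0/w)$ is continuous on $[0,1]$, hence bounded there. Moreover $f=\mathcal W(1_{[0,1]}\Phi)$. For $0<\delta<1$,
$$C\int_{1-\delta}^1\operatorname{tr}H\ge\int_{1-\delta}^1\Phi^*H\Phi=\operatorname{dist}_{L^2(\mu)}^2(f,PW_{1-\delta})\ge(1-\kappa)\int_{1-\delta<|\xi|<1}|u|^2\ge c\,\delta^{1-1/p_*}.$$
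If $H$ were in $L^{p_*}[0,1]$, Hölder's inequality would make the left side $o(\delta^{1-1/p_*})$ as $\delta\to0$. Hence $H\notin L^{p_*}[0,1]$. ∎

## 8. An application to orthogonal polynomials

Orthonormal polynomials for a weight bounded above and below can grow with the degree [D]. Theorem B gives an explicit upper bound. No sharpness is claimed for this corollary.

**Corollary 2.** *Let $1\le w\le T$ on the unit circle, with $T>1$. The orthonormal polynomials $\varphi_n$ of $w\,d\theta/2\pi$ satisfy*
$$\|\varphi_n\|_{L^\infty(\mathbb T)}\le C(T)\,(n+1)^{\frac12-\frac2\pi\arctan T^{-1/2}}.$$

*Proof.* Regard $w$ as a $2\pi$-periodic weight on $\mathbb R$. By [MP, Theorems 6.1 and 6.3], $h_{11}=|\varphi_n(1)|^2$ on $(\frac n2,\frac{n+1}2)$.

The weight $w(x/(n+1))$ satisfies (S) with $a=1$, $c_1=1$, $c_2=T$. Its Hamiltonian has upper left entry $h_{11}((n+1)t)$. Applying (2) on $I=(\frac n{2(n+1)},\frac12)$ gives
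$$|\varphi_n(1)|^2\le C(T)(n+1)^{1/p_*}.$$
Rotating $w$ gives the same bound at every point of the circle. ∎
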